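\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\underline{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pos}{pos}

\title[Uniform escape and head-start conditions]{Uniform escape and head-start conditions for entire functions of disjoint type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an entire function of disjoint type. Pardo-Sim\'on and Rempe showed that, if all components of its Julia set are arcs, then every escaping point is joined to infinity by a uniformly escaping connected set. We characterise the functions with this \emph{uniform Eremenko property}; in particular, it suffices that all Julia continua be decomposable. We also construct a function with the property whose Julia set contains no arcs. The same authors showed that, for functions of bounded slope, a Cantor bouquet Julia set forces a uniform head-start condition. We prove that, after a topological change of coordinate, this holds with no geometric assumption. In the original coordinate it can fail, even if the slope grows arbitrarily slowly. Our two examples answer both questions posed in their paper.
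\end{abstract}

\maketitle

\section{Introduction}

Curves in the \emph{escaping set} $I(f)=\{z\in\C\colon f^n(z)\to\infty\}$ of a transcendental entire function were first noticed by Fatou. In 1989, Eremenko~\cite{Ere89} asked whether all components of $I(f)$ are unbounded, and whether each escaping point can even be joined to infinity by a curve in $I(f)$. Both answers are negative in general \cite{MRW25,RRRS11}, and one would like to understand what makes them positive for so many functions.

Suppose that $f$ belongs to the class $\mathcal B$ of functions with bounded singular set. By~\cite{Rem09}, its dynamics near infinity is that of a function of \emph{disjoint type}: one whose singular set is a compact subset of the Fatou set, the latter being the connected basin of an attracting fixed point. For such $f$, every component $C$ of the Julia set $J(f)$ is unbounded, and $C\cup\{\infty\}$ is called a \emph{Julia continuum}. If $f$ has finite order, then $J(f)$ is a \emph{Cantor bouquet} \cite{BJR12}; in particular, its components are arcs, or \emph{hairs}. In general, Julia continua can be very complicated~\cite{Rem16}.

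A function has the \emph{uniform Eremenko property} if each $z\in I(f)$ lies in an unbounded connected set on which $f^n\to\infty$ uniformly. This can fail for disjoint-type functions \cite[Theorem~1.6]{Rem16}. Pardo-Sim\'on and Rempe proved that it holds when every Julia continuum is an arc. This is the main step in their characterisation of the \emph{criniferous} functions of disjoint type, those for which the connected sets can be taken to be curves \cite[Theorem~1.2]{PR}. We identify the exact obstruction. Recall that a continuum is \emph{decomposable} if it is the union of two proper subcontinua.

\begin{thm}[The uniform Eremenko property]\label{thm:UE}
For a disjoint-type entire function $f$, the following are equivalent.
\begin{enumerate}[(a)]
\item $f$ has the uniform Eremenko property.
\item For every $R>0$ there is $Q>0$ such that each $z\in J(f)$ with $|z|\geq Q$ is joined to $\infty$ by a continuum in $\{w\in J(f)\colon |w|\geq R\}\cup\{\infty\}$.
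\item $f^n\to\infty$ uniformly on every indecomposable Julia continuum of $f$.
\end{enumerate}
In particular, (a) holds whenever all Julia continua of $f$ are decomposable.
\end{thm}

The substance lies in (c)$\Rightarrow$(b). Since arcs are decomposable, it contains \cite[Theorem~3.2]{PR}. Property (a) passes between $f\in\mathcal B$ and its multiples $\lambda f$ \cite[Appendix~A]{Rem09}. So all components of $I(f)$ are unbounded as soon as some disjoint-type multiple of $f$ satisfies (c).

It was asked in \cite[Question~1.3]{PR}, and again in the survey \cite{BR25}, whether a disjoint-type function can satisfy (a) without being criniferous. It can, and it need not have any curves at all.

\begin{thm}[Uniform escape without arcs]\label{thm:noarcs}
There is a disjoint-type entire function $f$ with the uniform Eremenko property such that every non-degenerate continuum in $J(f)$ contains a pseudo-arc. In particular, $J(f)$ contains no arc.
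\end{thm}

We turn to Cantor bouquets. These are usually detected through the following condition, which originates in \cite{RRRS11}; see \cite[Definitions~1.6 and~8.1]{PR}. By a \emph{gauge} we mean a continuous function $\rho\colon J(f)\to[0,\infty)$ with $\rho(z)\to\infty$ as $z\to\infty$.

\begin{defn}[Uniform head-start condition]\label{def:HS}
A disjoint-type function $f$ satisfies a \emph{uniform head-start condition} with respect to a gauge $\rho$ if there is a non-decreasing upper semicontinuous $\phi\colon[0,\infty)\to[0,\infty)$, with $\phi(t)>t$, such that for all $z,w$ in a common component of $J(f)$:
\begin{enumerate}[(i)]
\item $\rho(w)>\phi(\rho(z))$ implies $\rho(f(w))>\phi(\rho(f(z)))$;
\item if $z\neq w$, then $\rho(f^n(w))>\phi(\rho(f^n(z)))$ or $\rho(f^n(z))>\phi(\rho(f^n(w)))$ for some $n\geq0$.
\end{enumerate}
\end{defn}

The classical choice is $\rho(z)=|z|$. By \cite[Theorem~1.7]{PR}, the classical condition is necessary for a Cantor bouquet Julia set provided that $f$ has \emph{bounded slope}; that is, $f\to\infty$ along some curve on which $\arg z=O(\log|z|)$. For other gauges, \cite[Theorem~8.6]{PR} proves necessity when the tracts are ``uniformly anguine''. We obtain a characterisation with no assumption on the tracts.

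\begin{thm}[Cantor bouquets and head-start]\label{thm:HS}
Let $f$ be of disjoint type. Then $J(f)$ is a Cantor bouquet if and only if there is a homeomorphism $\psi\colon\C\to\C$ such that $f$ satisfies a uniform head-start condition with respect to $|\psi|$. In this case one can take $\phi(t)=t+1$.
\end{thm}

Whether $\psi$ can always be the identity is the subject of \cite[Question~1.8]{PR}. We show that it cannot, and that no weaker bound on the rate of spiralling can replace bounded slope.

\begin{thm}[Bounded slope is sharp]\label{thm:sharp}
Let $\omega\colon[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There is a disjoint-type entire function $f$ such that:
\begin{enumerate}[(a)]
\item $J(f)$ is a Cantor bouquet.
\item $f$ has an invariant hair $H$ with $|\arg z|\leq\omega(|z|)\log|z|$ for all large $z\in H$, where $\arg$ is a continuous branch of the argument.
\item Let $\psi\colon\C\to\C$ be quasiconformal, for example the identity, and $\rho=|\psi|$. Then no function $\phi$ with $\phi(t)\geq t$, regular or not, satisfies (i) and (ii) of Definition~\ref{def:HS} for all $z,w\in H$.
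\end{enumerate}
\end{thm}

\subsection*{Structure of the article and comments on the proofs}
Section~\ref{sec:prelim} lists the results that we use. Theorem~\ref{thm:UE} is proved in Section~\ref{sec:UE}. As in \cite[Section~3]{PR}, we insert ever longer hooks into one external address; the new point is that the resulting Julia continuum is indecomposable. In Section~\ref{sec:HS} we prove Theorem~\ref{thm:HS}, using a coarse length along hairs as the gauge.

Section~\ref{sec:models} provides entire functions whose Julia sets are described exactly by a recursion in one real variable. We use them in Sections~\ref{sec:noarcs} and~\ref{sec:sharp} to prove Theorems~\ref{thm:noarcs} and~\ref{thm:sharp}. The tract in the second example has long, essentially vertical pieces. Real parts cannot tell the two ends of such a piece apart, so a head start is passed backwards along it. A suitable sequence of pieces passes it all the way across a fixed arc of $H$, which is absurd.

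\subsection*{Basic notation}
The right half-plane is denoted by $\HH$. A \emph{translate} of a set always means a translate by an element of $2\pi i\Z$. We write $x^+=\max(x,0)$, and extend $f$ to each Julia continuum by $f(\infty)=\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection*{The logarithmic change of variable}
A $2\pi i$-periodic holomorphic map $F\colon\T\to\HH$ is called \emph{normalised} if the following hold; compare \cite[Definition~2.1]{PR}. The components of $\T$, called \emph{tracts}, are unbounded Jordan domains, each disjoint from its other translates. Their closures are pairwise disjoint, lie in $\{\re z>8\pi\}$ and accumulate only at infinity. Each tract $T$ is mapped conformally onto $\HH$, with $F(\infty)=\infty$.

Since $T$ contains no disc of radius greater than $\pi$, Koebe's theorem gives
\begin{equation}\label{eq:koebe}
|(F_T^{-1})'(\zeta)|\leq 4\pi/\re\zeta .
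\end{equation}
So each inverse branch $F_T^{-1}$ is a $\frac12$-Lipschitz self-map of $\{\re\zeta\geq8\pi\}$. Let $J(F)$ be the closed set of points whose orbits remain in $\overline\T$. For an \emph{address} $\s=T_0T_1\dots$, that is, a sequence of tracts, let $J_{\s}$ consist of the points with $F^n(z)\in\overline{T_n}$ for all $n$.

\begin{thm}\label{thm:real}
For every disjoint-type entire function $f$ there is a normalised map $F$, and for every normalised map $F$ there is a disjoint-type entire function $f$, such that some quasiconformal $\theta\colon\C\to\C$ satisfies
\[ \theta(\exp J(F))=J(f)\quad\text{and}\quad f\circ\theta\circ\exp=\theta\circ\exp\circ F\ \text{ on }J(F). \]
\end{thm}

The first part is \cite[Theorem~3.1]{Rem09}, with $F$ a logarithmic transform of $z\mapsto\mu f(\lambda z)$ for suitably small $\mu$ and $\lambda$. The second is due to Bishop \cite[Theorem~1.2]{Bis15}; see also \cite[Theorem~2.3]{PR}.

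Theorems~\ref{thm:UE} and~\ref{thm:HS} are unaffected by homeomorphisms of the plane. So in Sections~\ref{sec:UE} and~\ref{sec:HS} we identify $J(f)$ with $\exp J(F)$. There we also fix the usual fundamental strip $V$. Lift an arc that joins the unit circle to infinity in $\exp(\HH\setminus\overline\T)$ to an arc $\Gamma$, and let $V\subset\HH$ be the Jordan domain between $\Gamma$ and $\Gamma+2\pi i$. Every closed tract lies in a translate of $V$, and $V\cap\{\re z\leq x\}$ is bounded for each $x$.

\begin{thm}[{\cite[Theorems~1.4 and~2.3, and Section~3]{Rem16}}]\label{thm:continua}
The components of $J(F)$ are the non-empty sets $J_{\s}$. They are unbounded, and $F$ and $\exp$ map each of them homeomorphically onto a component of $J(F)$ and of $J(f)$, respectively. The subcontinua of $\hat J_{\s}=J_{\s}\cup\{\infty\}$ that contain $\infty$ are linearly ordered by inclusion. The non-escaping points of $J_{\s}$ form a set of Hausdorff dimension zero.
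\end{thm}

In particular, a subcontinuum of $\hat J_{\s}$ remains connected when $\infty$ is removed.

\subsection*{Cantor bouquets}
A Cantor bouquet is the image of a \emph{straight brush} under a homeomorphism $\R^2\to\C$. A straight brush is a closed subset of $[0,\infty)\times(\R\setminus\mathbb Q)$ that is a union of horizontal rays $[t_y,\infty)\times\{y\}$, subject to density conditions that we shall not need; see \cite[Definition~4.1]{PR}.

\begin{prop}[{\cite[Proposition~8.3]{PR}, \cite[Corollary~6.3]{BJR12}}]\label{prop:suff}
If a disjoint-type function $f$ satisfies a uniform head-start condition with respect to some gauge, then $J(f)$ is a Cantor bouquet.
\end{prop}

In \cite{PR} this is stated in logarithmic coordinates, with $\rho$ defined on $\overline\T$; the proof uses only the values of $\rho$ on the Julia set.

\subsection*{Continua}
We use boundary bumping and basic facts on composants and inverse limits from \cite{Nad92}. A \emph{pseudo-arc} is a non-degenerate inverse limit of arcs that has no decomposable subcontinuum. Its non-degenerate subcontinua are again pseudo-arcs. Henderson \cite{Hen64} obtained a pseudo-arc as the inverse limit of a self-map of $[0,1]$ that fixes $0$ and $1$. By Brown's theorem \cite{Bro60}, the bonding maps can be replaced by suitable members of any family that approximates them uniformly, without changing the inverse limit up to homeomorphism. This gives the following.

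\begin{prop}\label{prop:pseudo}
There are piecewise linear maps $g_k\colon[0,1]\to[0,1]$, $k\geq0$, fixing $0$ and $1$ and constant on no interval, whose inverse limit is a pseudo-arc.
\end{prop}

\section{Characterisation of the uniform Eremenko property}\label{sec:UE}

We begin with a variant of \cite[Lemma~3.1]{PR} and \cite[Corollary~5.4]{Rem16} for arbitrary connected sets.

\begin{lem}\label{lem:cross}
For every $R>0$ there is $D>0$ with the following property. For every $S>0$ there is $Q=Q(S)$ such that each connected set $A\subset V$ meeting both $\{\re\zeta\leq R\}$ and $\{\re\zeta\geq Q\}$ passes within distance $D$ of every $z\in V$ with $\re z\leq S$.
\end{lem}
\begin{proof}
Fix an interior point $\zeta_0$ of the segment $\partial V\cap i\R$. As $\overline V\cup\{\infty\}$ is a closed topological disc, there is $R'>R$ such that all points of $V\cap\{\re\zeta\leq R\}$ can be joined to $\zeta_0$ within $V\cap\{\re\zeta<R'\}$. Likewise, there is $Q$ such that all points of $V\cap\{\re\zeta\geq Q\}$ can be joined to $\infty$ within $V\cap\{\re\zeta>S\}$. Put $D=2\pi+\diam(V\cap\{\re\zeta\leq R'\})$.

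The claim is clear if $\re z\leq R'$. Otherwise we show that $A$ meets the segment $I=[z-2\pi i,z+2\pi i]$. If it does not, then the component of $V\setminus I$ containing $A$ contains a crosscut of $\HH$ from $\zeta_0$ to $\infty$. This crosscut separates $V-2\pi i$ from $V+2\pi i$ in $\HH$. But $I$ joins these two sets, a contradiction.
\end{proof}

For $z\in J_{\s}$, let $K(z)$ be the smallest subcontinuum of $\hat J_{\s}$ containing $z$ and $\infty$. It exists by Theorem~\ref{thm:continua}, and $F(K(z))=K(F(z))$. For $R>0$, set
\[ U_R=\{z\in J(F)\colon K(z)\text{ meets }\{\re\zeta<R\}\}. \]
This set is $2\pi i$-periodic. It is also open in $J(F)$. Indeed, if $z_k\to z\in J_{\s}$, then the addresses of $z_k$ converge to $\s$ entry by entry. So any Hausdorff limit of $K(z_k)$ is a subcontinuum of $\hat J_{\s}$ containing $z$ and $\infty$, and hence contains $K(z)$.

\begin{thm}\label{thm:indec}
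If some $U_R$ contains points of arbitrarily large real part, then there is an indecomposable continuum $\hat J_{\s}$ such that $F^n(J_{\s})$ meets $\{\re\zeta<R\}$ for infinitely many $n$.
\end{thm}
\begin{proof}
Let $D$ be as in Lemma~\ref{lem:cross}. Start with $n_0=0$, $r_0=1$ and any address $\s^0$ with $J_{\s^0}\neq\emptyset$. For $k\geq1$, make the following choices in turn.
\begin{enumerate}[(1)]
\item Take $n_k>n_{k-1}$ with $2^{1-n_k}D<r_{k-1}$. Let $G_k$ be the branch of $F^{-n_k}$ given by the first $n_k$ entries of $\s^{k-1}$, and let $V_k$ be the translate of $V$ containing $F^{n_k}(J_{\s^{k-1}})$.
\item Take $S_k$ such that $|G_k(\zeta)|>k$ whenever $\re\zeta>S_k$, and put $Q_k=Q(S_k)$.
\item Take a point $w_k$ of the non-empty, relatively open set
\[ W_k=U_R\cap V_k\cap\{\re\zeta>Q_k\}. \]
Let $\s^k$ be the address of $z_k=G_k(w_k)$. Take $r_k>0$ such that $F^{n_k}(z)\in W_k$ for all $z\in J(F)$ with $|z-z_k|\leq r_k$.
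\end{enumerate}
The first $n_k$ entries of $\s^k$ and $\s^{k-1}$ agree, so these addresses converge to an address $\s$. By Lemma~\ref{lem:cross}, the component of $J(F)$ containing $w_k$ passes within $D$ of every point of $V_k$. Applying $G_k$, we find that every point of $J_{\s^{k-1}}$ is within $2^{-n_k}D$ of $J_{\s^k}$. Now $\sum_{j>k}2^{-n_j}D<r_k$. So, starting from $z_k$, we obtain a Cauchy sequence whose limit $z_k'\in J_{\s}$ satisfies $|z_k'-z_k|\leq r_k$. Thus $w_k'=F^{n_k}(z_k')\in W_k$. In particular, $F^{n_k}(J_{\s})$ lies in $V_k$ and meets $\{\re\zeta<R\}$.

Suppose that $\hat J_{\s}=A\cup B$, where $A$ and $B$ are continua and $\infty\in A$. We claim that, for each $k$, one of the connected sets $F^{n_k}(A\setminus\{\infty\})$ and $F^{n_k}(B\setminus\{\infty\})$ meets both $\{\re\zeta<R\}$ and $\{\re\zeta>Q_k\}$. If the first meets $\{\re\zeta<R\}$, then we are done, as it is unbounded. If not, then the second does. Moreover, $F^{n_k}(A)$ then cannot contain $K(w_k')$, so it does not contain $w_k'$. Hence $w_k'$ belongs to the second set, which proves the claim.

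By Lemma~\ref{lem:cross} and (2), one of $A$ and $B$ therefore passes within $2^{-n_k}D$ of every $z\in J_{\s}$ with $|z|\leq k$. One of them does so for infinitely many $k$, and is thus all of $\hat J_{\s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UE}]
By boundary bumping, a continuum in $J(f)\cup\{\infty\}$ that joins $z$ to $\infty$ contains one that does so inside a single Julia continuum. Hence (b) says precisely that real parts are bounded on each $U_R$, and Theorem~\ref{thm:indec} gives (c)$\Rightarrow$(b).

Assume (b), and let $\re F^n(z)\to\infty$. For each $R$ we have $F^n(z)\notin U_R$ for large $n$. So $\re F^n\to\infty$ uniformly on the unbounded connected set $K(z)\setminus\{\infty\}$, proving (a).

The implication (a)$\Rightarrow$(c) is essentially contained in \cite{Rem16}. Let $\hat C$ be an indecomposable Julia continuum. It has a composant not containing $\infty$. This composant contains non-degenerate continua, and hence an escaping point $z$, by Theorem~\ref{thm:continua}. Let $A\ni z$ be the set given by (a). As $A\subset I(f)\subset J(f)$, its closure in the sphere is a subcontinuum of $\hat C$ containing $z$ and $\infty$. So $A$ is dense in $\hat C$, and $f^n\to\infty$ uniformly on $\hat C$.
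\end{proof}

\section{Cantor bouquets imply head-start in a suitable coordinate}\label{sec:HS}

\begin{proof}[Proof of Theorem~\ref{thm:HS}]
One direction is Proposition~\ref{prop:suff}. For the other, let $h\colon\R^2\to\C$ be a homeomorphism taking a straight brush onto $J(f)$. Let $\lambda\colon J(f)\to V$ be the branch of the logarithm with values in $V$. By~\eqref{eq:koebe}, points $z,w$ on a common hair satisfy
\begin{equation}\label{eq:exp}
|\lambda(f(z))-\lambda(f(w))|\geq2|\lambda(z)-\lambda(w)|.
\end{equation}
Extend $\im\lambda$ continuously to $\C$ by Tietze's theorem, and extend $\re\lambda$ as $(\log|z|)^+$. Then $\lambda(z)\to\infty$ as $z\to\infty$.

Put $c_y(x)=\lambda(h(x,y))$. For $0\leq a\leq b$, consider
\[ \ell_y(a,b)=\sup_{a\leq x_0\leq\dots\leq x_k\leq b}\ \sum_{j=1}^k\bigl(|c_y(x_j)-c_y(x_{j-1})|-1\bigr)^+ . \]
This is known in probability as the \emph{truncated variation} of $c_y$ \cite{Loc08}. Inserting a point into a partition lowers the sum by at most $1$. Hence
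\begin{equation}\label{eq:add}
\ell_y(a,b)\leq\ell_y(0,b)-\ell_y(0,a)\leq\ell_y(a,b)+1.
\end{equation}

The function $(x,y)\mapsto\ell_y(0,x)$ is finite and continuous. Indeed, let $(x,y)$ range over a compact set. By uniform continuity, the number of non-zero terms in the sum is bounded, so the supremum may be taken with $k$ fixed. Writing $x_j=\xi_jx$, we are then maximising a continuous function of $(x,y,\xi)$ over the compact simplex $0\leq\xi_0\leq\dots\leq\xi_k\leq1$.

Define $u(x,y)=\ell_y(0,x)+x/(1+x)$ for $x\geq0$, and $u(x,y)=x$ for $x\leq0$. Then $u$ is continuous and strictly increasing in $x$. It tends to $+\infty$ with $x$, because $\ell_y(0,x)\geq|c_y(x)-c_y(0)|-1$. So $(x,y)\mapsto(u(x,y),y)$ is a continuous bijection of $\R^2$, and hence a homeomorphism. Composing with a radial homeomorphism, we obtain a homeomorphism $\psi\colon\C\to\C$ with
\[ |\psi(h(x,y))|=\tfrac14\bigl(|u(x,y)|+|y|\bigr). \]
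Note that $|\psi|$ is strictly increasing along every hair.

Let $z=h(a,y)$ and $w=h(b,y)$ lie on a hair, with $a<b$. Write $\ell(z,w)=\ell_y(a,b)$ and $\Delta(z,w)=4(|\psi(w)|-|\psi(z)|)$. By~\eqref{eq:add}, $\ell\leq\Delta\leq\ell+2$. Since $f$ maps hairs homeomorphically to hairs and fixes $\infty$, it preserves their order. So \eqref{eq:exp} and the inequality $(2d-1)^+\geq2(d-1)^+$ give $\ell(f(z),f(w))\geq2\ell(z,w)$. Therefore
\[ \Delta(f(z),f(w))\geq2\Delta(z,w)-4. \]
In particular, $\Delta(z,w)>4$ implies $\Delta(f(z),f(w))>4$. This is (i) for $\phi(t)=t+1$. Finally, $\Delta(f^n(z),f^n(w))\geq2^n|\lambda(z)-\lambda(w)|-1\to\infty$, which gives (ii).
\end{proof}

\section{One-dimensional models}\label{sec:models}

The idea of describing Julia continua by inverse limits of interval maps comes from \cite{Rem16} and \cite{BR21}. That of using a very thin tract to control preimages appears in \cite[Section~7]{PR}. We need a version that allows spiralling and treats all addresses at once, and obtain it from an explicit formula for the conformal map.

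Fix the constants
\[ C=\frac{e^4}{\sqrt\pi}\int_\R|u|e^{|u|-u^2}\,du>1\qquad\text{and}\qquad\eps=\frac1{40C}. \]
A \emph{speed function} is an $\eps$-Lipschitz function $v\colon[100,\infty)\to(0,\infty)$ with $v(s)\leq\eps s^{-12}$. It determines an increasing homeomorphism and its inverse,
\[ E\colon[100,\infty)\to[1,\infty),\quad E(s)=\exp\int_{100}^s\frac{dt}{v(t)},\qquad P=E^{-1}. \]
Clearly $|P(a)-P(b)|\leq\eps|\log(a/b)|$. As $1/v\geq10$, induction shows that
\begin{equation}\label{eq:E}
E(s)\geq100s\quad\text{and}\quad E^n(s+h)\geq\exp(10^nh)\,E^n(s)
\end{equation}
for $s\geq101$, $h\geq0$ and $n\geq1$. In particular, on $[101,\infty)$ the iterate $E^n$ expands distances by at least $10^n$, and $E^n(s+10^{-n})\geq2E^n(s)$.

\begin{defn}[Admissible curves]
A $C^2$ curve $\gamma\colon[100,\infty)\to\{\re z\geq60\}$ is \emph{admissible} if $\re\gamma(s)\to\infty$, $|\gamma'(s)|\leq s$, $|\gamma''(s)|\leq s^2$, and the following holds for all $s,s'$ and $m\in\Z$:
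\begin{equation}\label{eq:sep}
\text{if } d:=|\gamma(s')+2\pi im-\gamma(s)|<s^{-4},\text{ then $m=0$ and }|s'-s|\leq s^4d.
\end{equation}
\end{defn}

Letting $s'\to s$ shows that $|\gamma'(s)|\geq s^{-4}$.

\begin{lem}[Tracts along curves]\label{lem:tract}
For every admissible curve $\gamma$ and every speed function, there is a normalised map $F$ whose tracts are the translates of one tract $T$, such that
\[ |z-\gamma(\pos z)|\leq1\quad\text{for }z\in\overline T,\qquad\text{where }\pos z=P(|1+F(z)|). \]
\end{lem}
\begin{proof}
For $u\geq0$ put $\tau(u)=P(e^u)$ and $\beta=\gamma\circ\tau$. Then $\tau'=v(\tau)$ and $\beta'=\gamma'(\tau)v(\tau)$, so $|\beta'|\leq\eps\tau^{-11}$. Extend $\beta$ to $\R$ by keeping $\beta'$ constant on $(-\infty,0]$. Since $v$ is $\eps$-Lipschitz and $v|\gamma''/\gamma'|\leq\eps$, a continuous branch of $\log\beta'$ is $2\eps$-Lipschitz. Hence, for real $u$ and $x$,
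\begin{align*}
|\beta(x+u)-\beta(x)|&\leq|u|e^{|u|}|\beta'(x)|,\\
|\beta'(x+u)-\beta'(x)|&\leq2\eps|u|e^{|u|}|\beta'(x)|.
\end{align*}
Consider the entire function
\[ g(\zeta)=\frac1{\sqrt\pi}\int_\R e^{-(\zeta-u)^2}\beta(u)\,du. \]
The kernel has integral $1$, and $g'$ is given by the same formula with $\beta'$ in place of $\beta$. So, if $x=\re\zeta$ and $|\im\zeta|\leq2$, then
\begin{equation}\label{eq:g}
|g(\zeta)-\beta(x)|\leq C|\beta'(x)|\leq1\quad\text{and}\quad|g'(\zeta)/\beta'(x)-1|\leq2C\eps=1/20.
\end{equation}

We claim that $\exp\circ g$ is injective on $\{\re\zeta\geq0,\ |\im\zeta|\leq2\}$. Suppose that $g(\zeta)=g(\zeta')+2\pi im$. Let $x,x'$ be the real parts of $\zeta,\zeta'$, and put $s=\tau(x)$, $s'=\tau(x')$. We may assume that $|\beta'(x')|\leq|\beta'(x)|$. Then the number $d$ in~\eqref{eq:sep} satisfies
\[ d\leq2Cv(s)|\gamma'(s)|\leq s^{-11}. \]
So $m=0$ and $|s'-s|\leq s^{-7}$. Taylor's formula now gives $d\geq|\gamma'(s)||s'-s|/2$, whence $|s'-s|\leq4Cv(s)$. Therefore $v\geq v(s)/2$ between $s$ and $s'$, and $|x'-x|\leq8C$. By~\eqref{eq:g} and the Lipschitz bound on $\log\beta'$, we have $|\arg(g'/\beta'(x))|<1/2$ on the segment $[\zeta,\zeta']$. Integrating $g'$ along it shows that $\zeta=\zeta'$, as claimed.

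Define $G(z)=g(\log(1+z))$ for $z\in\overline\HH$. By the claim, $G$ is injective and its image is disjoint from its other translates. By~\eqref{eq:g}, $|G(z)-\gamma(P(|1+z|))|\leq1$. In particular $\re G\geq59$, and $\re G(z)\to\infty$ as $z\to\infty$. So $T=G(\HH)$ is an unbounded Jordan domain, and the periodic extension $F$ of $G^{-1}$ is as required.
\end{proof}

Let $\|x+iy\|$ denote either $|x|+|y|$ or $\max(|x|,|y|)$. Suppose that the curve $\sigma=X+iY\colon[100,\infty)\to\C$ is $1$-Lipschitz for this norm, with $X\geq100$. For $m\in\Z$, set
\[ N_m(s)=\|\sigma(s)+2\pi im\|\qquad\text{and}\qquad\chi_m=P\circ N_m. \]
Then $N_m$ is $1$-Lipschitz and $\chi_m$ is $\eps$-Lipschitz. Let $\Sigma$ be the set of sequences $(t_n,m_n)_{n\geq0}$ in $[100,\infty)\times\Z$ such that
\begin{equation}\label{eq:rec}
E(t_n)=N_{m_n}(t_{n+1}),\quad\text{or equivalently}\quad t_n=\chi_{m_n}(t_{n+1}),
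\end{equation}
with the product topology. Since the $\chi_m$ are contractions, distinct elements of $\Sigma$ with the same sequence $(m_n)$ satisfy
\begin{equation}\label{eq:apart}
|t_n-t_n'|\to\infty.
\end{equation}

\begin{prop}[Realising the recursion]\label{prop:model}
Suppose that $|\gamma-\sigma|\leq X/3$ for some admissible curve $\gamma$. Then there are a disjoint-type entire function $f$, a quasiconformal map $\theta\colon\C\to\C$ and a continuous map $Z\colon\Sigma\to\C$ such that:
\begin{enumerate}[(a)]
\item $\theta\circ\exp\circ Z$ is a homeomorphism $\Sigma\to J(f)$ conjugating the shift to $f$;
\item at each point of $\Sigma$, we have $|Z-\gamma(s)|\leq1$ for some $s$ with $|s-t_0|\leq1/10$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $F$ from Lemma~\ref{lem:tract}, and write $G=F_T^{-1}$. Let $z\in\overline T$ and $s=\pos z$. Then $|1+z-\sigma(s)|\leq2+X(s)/3\leq X(s)/2$. So the ratio of $|1+z+2\pi im|$ to $N_m(s)$ lies in $[1/3,3]$, and hence
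\begin{equation}\label{eq:pseudo}
|\pos G(z+2\pi im)-\chi_m(\pos z)|\leq2\eps .
\end{equation}

Each $z_0\in J_T:=J(F)\cap\overline T$ determines points $z_n\in J_T$ and integers $m_n$ by $F(z_n)=z_{n+1}+2\pi im_n$. Put $s_n=\pos z_n$. By~\eqref{eq:pseudo}, the limits
\[ t_n=\lim_{k\to\infty}\chi_{m_n}\circ\dots\circ\chi_{m_{k-1}}(s_k) \]
exist uniformly in $z_0$, and $|t_n-s_n|\leq4\eps\leq1/10$. This defines a continuous map $\Pi\colon J_T\to\Sigma$ that takes $z_0\mapsto z_1$ to the shift.

Suppose that $\Pi(z_0)=\Pi(z_0')$. Then $|s_n-s_n'|\leq1/5$, so $z_n$ and $z_n'$ both lie in the disc of radius $X(s_n)/2$ about $\sigma(s_n)$. By~\eqref{eq:koebe}, $|z_{n-1}-z_{n-1}'|\leq8\pi$, and so $|z_0-z_0'|\leq2^{1-n}\cdot8\pi$ for all $n\geq1$. Thus $\Pi$ is injective.

Given an element of $\Sigma$ and $k\geq0$, put $z_k^k=G(E(t_k)-1)$, and $z_n^k=G(z_{n+1}^k+2\pi im_n)$ for $n<k$. Then $\pos z^k_k=t_k$, and $|\pos z_n^k-t_n|\leq4\eps$ by~\eqref{eq:pseudo} and downward induction. The sets $\{\pos z\leq c\}$ are compact. So a diagonal subsequence converges to an orbit in $J_T$ with the given integers $m_n$ and with $|s_n-t_n|\leq4\eps$. By~\eqref{eq:apart}, its image under $\Pi$ is the given element.

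Thus $\Pi$ is a continuous bijection. It is proper, again by compactness of $\{\pos z\leq c\}$, and hence a homeomorphism. Also, $\exp\colon J_T\to\exp J(F)$ is a homeomorphism. Set $Z=\Pi^{-1}$ and apply Theorem~\ref{thm:real}.
\end{proof}

We regard $t_n$ and $m_n$ as continuous functions on $J(f)$. The $m_n$ are constant on components. By (b), $t_0(z)\to\infty$ if and only if $z\to\infty$; in particular, $t_0$ is a gauge.

\section{A function with uniform escape and no arcs}\label{sec:noarcs}

As in \cite{RRRS11} and \cite{BR21}, we destroy arcs by letting the tract fold back and forth. Here the folds are confined between barriers $p_k$ that the dynamics respects.

Fix any speed function, and let $g_k$ be as in Proposition~\ref{prop:pseudo}. Put $p_0=101$, $p_1=E(p_0)$ and $X(s)=s$ on $[100,p_1]$. Let $h_0\colon[0,1]\to[p_0,p_1]$ be increasing, affine and onto. Suppose that we have an increasing homeomorphism $h_k\colon[0,1]\to[p_k,p_{k+1}]$, and that $X$ is defined up to $p_{k+1}$, with $X(p_{k+1})=E(p_k)$. The map $E\circ h_k\circ g_k$ is piecewise strictly monotone. Let $h_{k+1}(x)$ be $p_{k+1}$ plus its total variation on $[0,x]$. Put $p_{k+2}=h_{k+1}(1)$ and
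\[ X=E\circ h_k\circ g_k\circ h_{k+1}^{-1}\quad\text{on }[p_{k+1},p_{k+2}]. \]
Then $p_{k+2}-p_{k+1}\geq10(p_{k+1}-p_k)$, so $p_k\to\infty$. We obtain a $1$-Lipschitz function $X\geq100$ on $[100,\infty)$ that tends to infinity. The map $\chi=P\circ X$ satisfies $\chi\circ h_{k+1}=h_k\circ g_k$, and therefore
\begin{equation}\label{eq:barrier}
\chi([100,p_{k+1}])\subset[100,p_k]\quad\text{and}\quad\chi([p_{k+1},\infty))\subset[p_k,\infty).
\end{equation}

Let $b\geq0$ be smooth and supported in $(0,1)$, with $\int b=1$ and $\int|b'|\leq100$. Put
\[ \gamma(s)=\int_0^1X(s+u)b(u)\,du+\frac is . \]
Then $|\gamma'|\leq2$, $|\gamma''|\leq101$ and $|\gamma-X|\leq2$. Condition~\eqref{eq:sep} follows by taking imaginary parts, since $|1/s-1/s'|\geq\min(1,|s-s'|)/(s+1)^2$. So $\gamma$ is admissible. Let $f$ be given by Proposition~\ref{prop:model}, for $\sigma=X$ and the maximum norm. The recursion~\eqref{eq:rec} becomes
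\begin{equation}\label{eq:max}
t_n=\max(\chi(t_{n+1}),c_n),\qquad\text{where }c_n=P(\max(1,2\pi|m_n|)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:noarcs}]
We first verify (b) of Theorem~\ref{thm:UE}. Let $z\in J(f)$ have $t_0>p_k$. Let $N$ be the first $n$ with $c_n\geq p_{k+n}$, or $N=\infty$ if there is none. Put $I_n=[p_{k+n},\infty]$ for $n\leq N$, and $I_n=[100,\infty]$ for $n>N$. By~\eqref{eq:barrier}, \eqref{eq:max} and induction, $t_n>p_{k+n}$ for $n\leq N$. Moreover, $\chi_{m_n}(I_{n+1})\subset I_n$ for all $n$, where $\chi_m(\infty)=\infty$. The inverse limit of the $I_n$ is thus a continuum in $J(f)\cup\{\infty\}$ that joins $z$ to $\infty$, and on which $t_0\geq p_k$. As $p_k\to\infty$, this proves (b). So $f$ has the uniform Eremenko property.

Now let $K\subset J(f)$ be a non-degenerate continuum. The $m_n$ and $c_n$ are constant on $K$, and $K$ is the inverse limit of the intervals $t_n(K)$. If $K$ has no decomposable subcontinuum, then it is a pseudo-arc. Otherwise there are intersecting continua $A,B\subset K$ and points $a\in A\setminus B$, $b\in B\setminus A$. Choose a non-degenerate continuum $K'\subset K\setminus\{a,b\}$ that meets $A\cap B$. Adding $K'$ to both $A$ and $B$, we may assume that $K'\subset A\cap B$.

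On $K$, the coordinate $t_n$ determines all earlier ones. As $A$ and $B$ are closed, it follows that $t_n(a)\notin t_n(B)$ and $t_n(b)\notin t_n(A)$ for large $n$. So $t_n(K')$ lies strictly between $t_n(a)$ and $t_n(b)$, both of which are at least $c_n$. By~\eqref{eq:max}, there is therefore $N$ such that $t_n=\chi(t_{n+1})$ on $K'$ for all $n\geq N$.

By~\eqref{eq:apart}, we may assume that $t_N(K')$ has length greater than $1$. Then $K'$ has a non-degenerate subcontinuum $K''$ with $t_N(K'')\subset(p_k,p_{k+1})$ for some $k\geq0$. By~\eqref{eq:barrier}, $t_{N+j}(K'')\subset(p_{k+j},p_{k+j+1})$ for all $j\geq0$. Hence $z\mapsto(h_{k+j}^{-1}(t_{N+j}(z)))_{j\geq0}$ embeds $K''$ in the inverse limit of $(g_{k+j})_{j\geq0}$. So $K''$ is a pseudo-arc.
\end{proof}

\section{A Cantor bouquet without head-start}\label{sec:sharp}

\subsection*{The construction}
For any speed function, \eqref{eq:E} gives
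\begin{equation}\label{eq:levels}
E^{n+1}(101)>2E^n(107)\qquad(n\geq0).
\end{equation}
We choose one for which also
\begin{equation}\label{eq:slow}
E^n(104)\leq E^n(101)\sqrt{\omega(E^n(101)/2)}\qquad(n\geq2).
\end{equation}
To do so, begin with $v(s)=\eps s^{-12}$. For $n=2,3,\dots$ in turn, put $c=E^{n-1}(101)-1$ and replace $v(s)$ by $\min(v(s),\eta+\eps|s-c|)$, where $\eta>0$. This alters $v$ only on $(c-1,c+1)$. So on $[101,104]$ it leaves $E,\dots,E^{n-1}$ unchanged, and multiplies $E^n$ by a constant that tends to infinity as $\eta\to0$. For small $\eta$ we obtain~\eqref{eq:slow} for this $n$. The alterations are locally finite, so the result is a speed function.

Next we define intervals $R_n=[a_n,b_n]$, called \emph{risers}, on which the tract will be essentially vertical. Put $\nu_0=3$. Given $\nu=\nu_j$, let $\kappa=\lceil E^\nu(103)-E^\nu(102)\rceil$ and $\nu_{j+1}=\nu+2+\kappa$. For $0\leq k\leq\kappa$, set
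\[ q_k=E^\nu(102)+\kappa-k\qquad\text{and}\qquad R_{\nu+2+k}=E^{2+k}([q_k-2,q_k+2]). \]
The indices $\nu_j<n\leq\nu_{j+1}$ form the $j$-th \emph{block}. There is no riser of index $\nu_j+1$, or of index at most $3$. By~\eqref{eq:E}, $R_n\subset E^n([101,104])$, and $R_n$ has length at least $400$.

Choose a $C^2$ function $X$ on $[100,\infty)$ with $X(100)=100$, $s^{-2}\leq X'(s)\leq1$ and $|X''|\leq2$. We require that $X'=1$ outside the risers, and that $X'(s)=s^{-2}$ on each $[a_n+1,b_n-1]$. Then $X$ increases by at most $3$ on each riser. The function $Y(s)=s-X(s)$ is non-decreasing, is constant between risers, and satisfies $0\leq Y(s)\leq s$. Hence
\begin{equation}\label{eq:half}
X(s)\geq s/2\quad\text{whenever no riser meets }(s/2,s).
\end{equation}
In particular, $X$ is a homeomorphism of $[100,\infty)$. Put
\[ \sigma=X+iY\qquad\text{and}\qquad\gamma=X\cdot\bigl(1+\tfrac13\sin Y\bigr)+iY. \]

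The curve $\gamma$ is admissible. Indeed, differentiation gives $|\gamma'(s)|\leq s/3+3$ and $|\gamma''(s)|\leq s+6$. For~\eqref{eq:sep}, note that the periodic function $w\mapsto\re w/(1+\frac13\sin\im w)$ takes the value $X(s)$ at $\gamma(s)$. Thus
\[ \frac{\min(1,|s'-s|)}{(s+1)^2}\leq|X(s')-X(s)|\leq\frac32d+\frac{X(s)}2d\leq sd. \]
If $d<s^{-4}$, then this gives $|s'-s|\leq s^4d<1$. So $2\pi|m|\leq d+|Y(s')-Y(s)|\leq2$, and $m=0$.

Let $f$ be given by Proposition~\ref{prop:model}, for the norm $|x|+|y|$. Its recursion is
\begin{equation}\label{eq:sum}
E(t_n)=N_{m_n}(t_{n+1})=X(t_{n+1})+|Y(t_{n+1})+2\pi m_n|.
\end{equation}

\subsection*{The Julia set is a Cantor bouquet}
Consider the increasing maps $L=X^{-1}\circ E\geq E$ and $M=E/2$ of $[101,\infty)$ into itself. Call $[a,b]\subset[101,\infty)$ a \emph{gap} if $L^k(a)+1\leq M^k(b)$ for all $k\geq0$. If $[a,b]$ is a gap, then so is $[L(a),M(b)]$.

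\begin{lem}\label{lem:forward}
Let $z,z'$ lie in a common component of $J(f)$, and let $[a,b]$ be a gap. If $t_0<a$ and $t_0'>b$, then $t_1<L(a)$ and $t_1'>M(b)$.
\end{lem}
\begin{proof}
By~\eqref{eq:sum}, $X(t_1)\leq E(t_0)<E(a)$, so $t_1<L(a)<M(b)$. Since $N_{m_0}$ is $1$-Lipschitz and $E(a)\leq L(a)<E(b)/2$, we have
\[ |t_1'-t_1|\geq E(t_0')-E(t_0)>E(b)-E(a)>M(b)>t_1. \]
As $t_1$ and $t_1'$ are positive, this forces $t_1'>t_1+M(b)$.
\end{proof}

The next lemma is where it matters that the risers of a block move from right to left. An orbit of $L$ is pushed to the right by a riser, and therefore away from the later risers of the same block.

\begin{lem}\label{lem:gaps}
If $\nu=\nu_j$ and $a\in[E^{\nu-1}(104),E^\nu(105)]$, then $[a,a+7]$ is a gap.
\end{lem}
\begin{proof}
By~\eqref{eq:E} and induction,
\[ M^k(a+7)\geq E^k\Bigl(a+7-\sum_{l=1}^k10^{-l}\Bigr)\geq E^k(a+6). \]
So it suffices to show that the non-decreasing sequence $x_k=P^k(L^k(a))$ satisfies $x_k\leq a+5$. We argue by induction.

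Suppose that $x_{k-1}\leq a+5$, and put $n=\nu+k$ and $y=E^k(x_{k-1})$. Then $E^k(x_k)=X^{-1}(y)$ and $y\in[E^{n-1}(104),E^n(107)]$. By~\eqref{eq:levels}, the only riser that can meet $(y,2y)$ is $R_n$. If none does, then $X^{-1}(y)\leq2y$ by~\eqref{eq:half}, and so
\begin{equation}\label{eq:drift}
x_k\leq x_{k-1}+10^{-k}.
\end{equation}
Otherwise $a_n\leq2y$ and $X^{-1}(y)\leq X^{-1}(b_n)\leq2b_n$. Writing $[\alpha_k,\beta_k]=P^k(R_n)$, we then get
\begin{equation}\label{eq:jump}
\alpha_k\leq x_{k-1}+10^{-k}\qquad\text{and}\qquad x_k\leq\beta_k+10^{-k}.
\end{equation}

As $n$ runs through the $(j+r)$-th block, the $\beta_k$ decrease, and $\beta_k-\alpha_k\leq4\cdot10^{-r}$. Let $l$ be the first value of $k$ in this block for which the second case occurs, if there is one. For all $k\geq l$ in the block,
\[ \beta_k\leq\beta_l\leq x_{l-1}+10^{-l}+4\cdot10^{-r}, \]
and in either case $x_k\leq\max(x_{k-1},\beta_l)+10^{-k}$. Together with~\eqref{eq:drift}, this shows that the sequence increases by at most $4\cdot10^{-r}+2\sum10^{-k}$ during the block, the sum being over the values of $k$ in the block. Adding over the blocks so far gives $x_k\leq a+40/9+2/9<a+5$.
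\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
By Proposition~\ref{prop:suff}, it is enough to verify a uniform head-start condition for the gauge $t_0$. Define
\[ \phi(t)=\inf\{b\colon[a,b]\text{ is a gap for some }a>t\}. \]
This is finite by Lemma~\ref{lem:gaps}. It is non-decreasing, and $\phi(t)\geq t+1$. It is upper semicontinuous, since each set $\{\phi<c\}$ is a union of intervals $[0,a)$. Moreover, $t'>\phi(t)$ if and only if $t<t'$ and $(t,t')$ contains a gap. So (i) follows from Lemma~\ref{lem:forward}.

For (ii), let $z\neq z'$ lie in a common component, and put $\bar t_n=\max(t_n,t_n')$. By~\eqref{eq:apart}, $\bar t_n\to\infty$, and we can choose $\nu=\nu_j$ so large that $p=E^{\nu-1}(104)+8$ has the following properties: $\bar t_0\leq p$, and $|t_n-t_n'|>8$ whenever $\bar t_n>p$. Let $n$ be minimal with $\bar t_n>p$. By~\eqref{eq:sum}, $\bar t_n\leq L(p)$. As $E(p)\in[E^\nu(104),E^\nu(104.5)]$, no riser meets $(E(p),2E(p))$. Thus $L(p)\leq2E(p)\leq E^\nu(105)$. By Lemma~\ref{lem:gaps}, $[\bar t_n-8,\bar t_n-1]$ is a gap, and it lies strictly between $t_n$ and $t_n'$.
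\end{proof}

\subsection*{The invariant hair}
Since $N_0(s)=s$, the sequence $(E^n(t),0)_{n\geq0}$ belongs to $\Sigma$ for each $t\geq101$. Let $\zeta(t)$ be its image under $Z$, and put $z(t)=\theta(e^{\zeta(t)})$. Then $f(z(t))=z(E(t))$, so the curve $z(t)$ is an unbounded tail of an invariant hair $H$. By Proposition~\ref{prop:model}(b), $|\im\zeta(t)-Y(t)|\leq2$ and
\begin{equation}\label{eq:hair}
\bigl|\re\zeta(t)-X(t)\bigl(1+\tfrac13\sin Y(t)\bigr)\bigr|\leq\frac{X(t)}{30}+2\leq\frac{X(t)}{18}.
\end{equation}
In particular, $X(t)/2\leq\re\zeta(t)\leq2X(t)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
For large $t$, let $R_n$ be the last riser with $a_n\leq t$. Then $Y(t)\leq b_n\leq E^n(104)$, while $X(t)\geq X(a_n)\geq E^n(101)/2$ by~\eqref{eq:half}. So \eqref{eq:slow} gives $Y(t)\leq2X(t)\sqrt{\omega(X(t))}$.

As $w\to\infty$, the quantities $\log|\theta(w)|$ and $\log|w|$ are comparable, and $\arg\theta(w)-\arg w=O(\log|w|)$; see \cite[Section~2]{Rem09}. Hence $\log|z(t)|$ is comparable to $X(t)$, and $|\arg z(t)|\leq Y(t)+O(X(t))$. Since $X(t)\leq|z(t)|$ for large $t$, we conclude that $\arg z=O(\sqrt{\omega(|z|)}\log|z|)$ along $H$. This implies (b).
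\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Put $r(t)=|\psi(z(t))|$. The map $\psi\circ\theta$ is quasiconformal, and hence quasisymmetric. So there is $C_0$ such that $r(t')>r(t)$ whenever $\re\zeta(t')\geq\re\zeta(t)+C_0$. We draw two consequences.

\smallskip\noindent\emph{Claim 1. If $101\leq u<u'\leq104$, then $r(E^n(u))<r(E^n(u'))$ for infinitely many $n$.}

Take $n=\nu_j+1$, $t=E^n(u)$ and $t'=E^n(u')$. No riser meets $(t'/2,t')$, so $\re\zeta(t')\geq t'/4$, whereas $\re\zeta(t)\leq2t$. By~\eqref{eq:E}, $t'/t\to\infty$ as $j\to\infty$, and the claim follows.

\smallskip\noindent\emph{Claim 2. Let $n$ be large. If $t,t'\in R_n$ satisfy $\sin Y(t)=-1$ and $\sin Y(t')\geq0$, then $r(t')>r(t)$.}

Indeed, put $x=X(a_n)$. By~\eqref{eq:hair}, $\re\zeta(t)\leq\frac{13}{18}(x+3)$ and $\re\zeta(t')\geq\frac{17}{18}x$. As $x\to\infty$ with $n$, the claim follows.

\smallskip
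Now suppose that a function $\phi$ with $\phi(t)\geq t$ satisfies (i) and (ii) on $H$. Consider the parameters that have a head start over $f^n(z(102))$:
\[ A_n=\{t\geq101\colon r(t)>\phi(r(E^n(102)))\}. \]
These sets are relatively open, and $E(A_n)\subset A_{n+1}$ by (i). By (i) and (ii), one of the orbits of $z(102)$ and $z(103)$ has a head start over the other at all large times. By Claim~1, it is that of $z(103)$. So there is a neighbourhood $U$ of $103$ with $E^n(U)\subset A_n$ for all large $n$.

Fix a large $j$, and let $\nu$, $\kappa$ and $q_k$ be as in the definition of the $j$-th block. We show by induction on $k=0,\dots,\kappa$ that, for $n=\nu+2+k$, the set $A_n\cap R_n$ contains an interval of length $13$. Since $|q_0-E^\nu(103)|\leq1$ and $j$ is large, we have $[q_0-2,q_0+2]\subset E^\nu(U)$. So $R_{\nu+2}\subset A_{\nu+2}$, which settles the case $k=0$.

Suppose that the assertion holds for $k$. On the interval in question, $Y$ increases by at least $10$, so the interval contains a point with $\sin Y=-1$. By Claim~2, $A_n$ contains every point of $R_n$ at which $\sin Y\geq0$. The interval $E^{2+k}([q_k-2,q_k-1])\subset R_n$ has length at least $100$, so $Y$ increases by at least $97$ on it. As $Y$ is $1$-Lipschitz, it has a subinterval $W_k$ of length $\pi$ on which $\sin Y\geq0$. Thus $W_k\subset A_n$. If $k<\kappa$, then $E(W_k)\subset A_{n+1}\cap R_{n+1}$, because $q_{k+1}=q_k-1$. Its length is at least $10\pi>13$, which completes the induction.

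For $k=\kappa$ we have $q_\kappa=E^\nu(102)$. So $W_\kappa\subset A_n$ contains a point $E^n(u)$ with $101\leq u<102$. For every $l\geq n$ we then have $E^l(u)\in A_l$, and hence $r(E^l(u))>r(E^l(102))$. This contradicts Claim~1.
\end{proof}

\end{document}
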